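\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{A convex body with no inscribed affine-regular cuboctahedron.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a tetrahedron in $\R^3$. A translate of the difference body $\Delta-\Delta$ is called an {\it affine-regular cuboctahedron}. Makeev proved in 1995 that one can be inscribed in every convex body in $\R^3$, with the possible exception of bodies that contain a parallelogram and lie in a cylinder over it. We show that exceptions exist. We write down a one-parameter family of convex bodies converging to a square pyramid, and prove that for all small positive values of the parameter the body has no inscribed affine-regular cuboctahedron. Further, there are smooth strictly convex bodies in which every inscribed affine-regular cuboctahedron fills an arbitrarily small fraction of the volume. Thus the classical theorem on affine-regular hexagons inscribed in plane convex bodies does not extend to dimension three.
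\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Many problems in geometry ask whether a polytope of a given shape can be placed with all of its vertices on the boundary of every convex body. Often topology gives a positive answer for smooth or strictly convex bodies, and the difficulty is to decide whether the answer survives without that assumption. In this paper we settle the question for the affine images of the cuboctahedron, the convex hull of the midpoints of the edges of a cube. We show that there is a convex body in $\R^3$ in which no affine image of the cuboctahedron is inscribed. The body is defined by five explicit inequalities inside a cube, and can be taken as close as we like to a square pyramid.

In 1948, A.S.~Besicovitch~\cite{Bes} proved that every plane convex body has an inscribed affine-regular hexagon, and used it to estimate how far a convex body can be from central symmetry (see also B.~Gr\"unbaum's survey~\cite{Gru}). An affine-regular hexagon is the difference body of a triangle. Its analogue in space is the difference body of a tetrahedron, which is an affine-regular cuboctahedron. It has twelve vertices and the affine group of $\R^3$ has dimension twelve, so we expect a typical body to have finitely many inscribed copies.

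In 1995, V.V.~Makeev~\cite{M95} proved that every convex body in $\R^3$ has an inscribed affine-regular cuboctahedron, except possibly for bodies that contain a parallelogram $\Pi$ and are contained in a cylinder over $\Pi$. In particular, every strictly convex body has one. His theorem leaves open whether any exception actually occurs, and we have found no later work that decides this. Our main theorem shows that exceptions do occur.

A closely related problem concerns circumscribed rhombic dodecahedra. Makeev~\cite{M97} proved that an affine image of the rhombic dodecahedron can be circumscribed about every convex body outside the same exceptional class. G.~Kuperberg~\cite{Kup} proved this for strictly convex bodies, and both authors ask whether there is an exception. The case of bodies of constant width was also treated by T.~Hausel, E.~Makai and A.~Sz\H{u}cs~\cite{HMS}. We do not consider the circumscribed problem here.

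Corners are a source of difficulty for other inscribed polytopes as well. H.~Hadwiger, D.G.~Larman and P.~Mani~\cite{HLM} showed that a smooth strictly convex body has an inscribed crosspolytope with any prescribed orthogonal axis directions, while a general convex body need not. R.N.~Karasev~\cite{Kar} inscribed regular crosspolytopes in smooth convex bodies whose dimension is an odd prime power. Later, A.~Akopyan and Karasev~\cite{AK} reached simple polytopes in $\R^3$ by studying how inscribed octahedra can shrink into a vertex.

Existence theorems of this kind are usually proved by counting solutions for a well understood body and carrying the count along a deformation. The count can only be lost if solutions degenerate. We also start from a well understood body, the square pyramid, but we use it for the opposite purpose. Its inscribed cuboctahedra come in continuous families, some of which flatten onto the base, and we find a perturbation that removes all of them at once. The main work is to control the nearly flat cuboctahedra, to which no compactness argument applies.

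In Section~\ref{sect:cubo} we fix notation for cuboctahedra, and in Section~\ref{sect:method} we define the bodies $K_\eta$ and outline the method. In Section~\ref{sect:pyramid} we prove that a cuboctahedron inscribed in the pyramid has a facet on the base (Proposition~\ref{prop:facet}), and we describe its position (Proposition~\ref{prop:shapes}). In Section~\ref{sect:perturbed} we show that a cuboctahedron inscribed in $K_\eta$ must have the same structure, even if it is nearly flat (Proposition~\ref{prop:structure}). We then rule out the two possible kinds of facet in Propositions~\ref{prop:triangle} and~\ref{prop:square}. Our main result, Theorem~\ref{thm:main}, follows, and Corollary~\ref{cor:volume} gives the consequence for smooth bodies. Two lemmas from plane convexity are proved in Appendix~\ref{append:plane}. The proofs do not depend on any of the results quoted above.

\section{Cuboctahedra}\label{sect:cubo}

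A {\em convex body} is a compact convex set with nonempty interior. From now on we omit the words ``affine-regular''.

\begin{definition}
A {\em cuboctahedron} is a polytope $Q=p+(\Delta-\Delta)$, where $p\in\R^3$ and $\Delta$ is a non-degenerate tetrahedron with vertices $A_1,\dots,A_4$. The twelve vectors $A_i-A_j$ with $i\ne j$ are the {\em roots} of $Q$, and the points $p+A_i-A_j$ are its vertices. We say $Q$ is {\em inscribed} in a convex body $K$ if all twelve vertices lie on $\bdry K$.
\end{definition}

We can write the vertices of $\Delta$, after a translation, as $0$, $u+v$, $u+w$, $v+w$ for a basis $u,v,w$ of $\R^3$. The vertices of $Q$ are then
\begin{equation}\label{eq:uvw}
p\pm u\pm v,\qquad p\pm u\pm w,\qquad p\pm v\pm w .
\end{equation}
We are free to permute $u,v,w$ and to change their signs.

Each facet of $Q$ is a parallelogram or a triangle. If we choose a facet and call it the {\em bottom}, then the vertices fall into three parallel layers: the bottom, the {\em middle} layer in a plane through $p$, and the {\em top}, which is the reflection of the bottom in $p$. The roots parallel to the layers are the {\em middle roots}. There are two cases.
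\begin{itemize}
\item If the bottom is a parallelogram, we choose the labels in \eqref{eq:uvw} so that the middle roots are $\pm u\pm v$ and the top vertices are $p+w\pm u$ and $p+w\pm v$.
\item If the bottom is a triangle, the middle roots form a hexagon $\pm a,\pm b,\pm(a-b)$. For any such labeling, the top vertices are $T$, $T-a$, $T-b$ or $T$, $T+a$, $T+b$ for some point $T$.
\end{itemize}
In both cases every middle root is a difference of two top vertices.

\begin{remark}
We use the following notation throughout.
\begin{itemize}
\item The coordinate functions on $\R^3$ are $x,y,z$, and $z$ is the {\em height}. The coordinates of a vector $q$ are also written $q_x,q_y,q_z$.
\item We put $N=\max(|x|,|y|)$, both on $\R^3$ and on $\R^2$.
\item We put $d_1=1-x$, $d_2=1-y$, $d_3=1+x$, $d_4=1+y$, and $L_k=d_k-z$. Thus $1-N=\min_k d_k$.
\item The height of the center $p$ of a cuboctahedron is always $h$.
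\end{itemize}
\end{remark}

\section{Removing inscribed configurations by perturbation}\label{sect:method}

\begin{definition}\label{def:body}
For $0\le\eta<1$, let
\begin{align*}
F_1&=1-x-z-\frac{\eta z^2}{4+y}, & F_3&=1+x-z-\frac{(\eta+\eta^2)z^2}{4-y},\\
F_2&=1-y-z-\frac{\eta z^2}{4+x}, & F_4&=1+y-z-\frac{(\eta+\eta^2)z^2}{4-x},
\end{align*}
and let $G=z+\eta^2(1-N)$. We define $K_\eta$ to be the set of points of $[-1,1]^3$ at which $F_1,\dots,F_4$ and $G$ are all non-negative.
\end{definition}

The function $z^2/s$ is convex for $s>0$, so these five functions are concave on the cube and $K_\eta$ is a convex body. It is symmetric in the plane $x=y$. The body $K_0=\{0\le z\le 1-N\}$ is a square pyramid, whose $k$th lateral facet lies in the plane $L_k=0$. As $\eta\to0$, the bodies $K_\eta$ converge to $K_0$.

For $\eta>0$, the boundary of $K_\eta$ is the union of two pieces. The {\em roof} is the part where $z\ge0$ and some $F_k$ vanishes. The {\em floor} is the part where $z\le0$ and $G$ vanishes. On the cube we have
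\begin{equation}\label{eq:approx}
0\le L_k-F_k\le \eta z^2,\qquad \nabla F_k=\nabla L_k+O(\eta),
\end{equation}
and therefore
\begin{equation}\label{eq:roof}
0\le 1-N-z\le\eta z^2\qquad\text{on the roof.}
\end{equation}

Each part of the perturbation has its own purpose. The terms of order $\eta$ stretch the horizontal sections along the diagonal $x=y$. The terms of order $\eta^2$ in $F_3$ and $F_4$ destroy the central symmetry of these sections. The term of order $\eta^2$ in $G$ bends the base, so that four points on it are no longer automatically coplanar.

We argue by contradiction. Suppose that there is a sequence $\eta\to0$ of positive numbers for which $K_\eta$ has an inscribed cuboctahedron $Q$. We suppress the index of the sequence and pass to subsequences freely. All limits, and the symbols $O(\cdot)$ and $o(\cdot)$, refer to this sequence. There are four steps.

{\bf Step 1:} We determine how a cuboctahedron can be inscribed in $K_0$. This describes $Q$ when it has a non-degenerate limit.

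{\bf Step 2:} We show that otherwise $Q$ collapses onto the base of $K_0$, and we determine its shape to first order. In both situations, one facet of $Q$ lies on the floor and the remaining vertices lie on the roof.

{\bf Step 3:} We prove that $Q$ is almost level and almost centered. The errors are small relative to $h^2$, so the estimates remain useful as $Q$ collapses.

{\bf Step 4:} We use these estimates to show that the facet on the floor can be neither a triangle nor a parallelogram.

\section{Cuboctahedra inscribed in a pyramid}\label{sect:pyramid}

In this section we carry out Step 1. Let $Q$ be a cuboctahedron inscribed in $K_0$. Its center $p=(P,h)$, with $P\in\R^2$, is an interior point. So $0<h<1$, and $m=1-h$ is greater than $N(P)$.

\subsection{The base contains a facet}
Write a root as $(q,c)$ with $q\in\R^2$. Since $p\pm(q,c)\in K_0$, we have $|c|\le h$ and $N(P\pm q)\le m\mp c$. Hence $q$ lies in the polygon
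$$E=\{q\in\R^2 : N(P+q)+N(P-q)\le 2m\}.$$
We call the root {\em lateral} if both points $p\pm(q,c)$ lie on lateral facets of $K_0$. In that case
$$q\in\bdry E\qquad\text{and}\qquad c=\gamma(q):=\tfrac12\bigl(N(P-q)-N(P+q)\bigr).$$
If a root is not lateral, then one of these two points lies on the base, so $|c|=h$. The facts we need about $E$ and $\gamma$ are in Lemma~\ref{lem:polygon}.

\begin{proposition}\label{prop:facet}
If a cuboctahedron $Q$ is inscribed in $K_0$, then the base of $K_0$ contains a facet of $Q$.
\end{proposition}

\begin{proof}
Write $A_i=(s_i,c_i)$ with $c_1\ge c_2\ge c_3\ge c_4$. The vertices of $Q$ on the base are the points $p+A_j-A_i$ with $c_i-c_j=h$. They span a face of $Q$, so it is enough to show that there are at least three of them. Suppose not. After replacing $\Delta$ by $-\Delta$ if necessary, one of two cases holds.

{\em Case 1: $c_1>c_2>c_3=c_4$, and the edges $A_1A_2$, $A_2A_3$, $A_2A_4$, $A_3A_4$ give lateral roots.}
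Put $e=s_3-s_4$, $q=s_2-s_4$ and $q'=s_1-s_4$. Then $e,q,q-e\in\bdry E$ and $q',q'-e\in E$. Let $\lambda$ be the linear function with $\lambda(e)=0$ and $\lambda(q)=1$. By Lemma~\ref{lem:triangles}(1), we have $\lambda(s_1-s_2)=\lambda(q')-1\le0$.

On the other hand, $\gamma(q)=c_2-c_4$ and $\gamma(s_1-s_2)=c_1-c_2$ are both positive. In particular $P\neq0$, so the set where $\gamma>0$ is an arc of $\bdry E$. This arc avoids $\pm e$, since $\gamma(\pm e)=0$. Hence $\lambda$ is positive on all of it, and $\lambda(s_1-s_2)>0$. This is a contradiction.

{\em Case 2: every edge other than $A_1A_4$ gives a lateral root.}
These five edges cannot all be horizontal, so $P\ne0$. Put $e=s_2-s_3$, $q=s_1-s_3$ and $q'=s_4-s_3$, and define $\lambda$ as before. The points $e$, $q$, $q-e$, $q'$, $q'-e$ all lie on $\bdry E$. Applying Lemma~\ref{lem:triangles}(1) to both $q$ and $q'$ gives $\lambda(q')=\pm1$.

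If $\lambda(q')=-1$, then $s_1-s_4=q-q'$ is a point of $E$ where $\lambda=2$. By Lemma~\ref{lem:triangles}(2), $E$ is a parallelogram, which contradicts Lemma~\ref{lem:polygon}.

Suppose $\lambda(q')=1$. We have $q\ne q'$, since otherwise $c_1-c_3=\gamma(q)=c_4-c_3$ and $A_1=A_4$. So at least three of the collinear boundary points $q,q-e,q',q'-e$ are distinct, and all four lie on one side of $E$. As $\gamma$ is affine on that side, the four roots $A_1-A_3$, $A_1-A_2$, $A_4-A_3$, $A_4-A_2$ are collinear. Then $A_1-A_4$ is parallel to $A_2-A_3$, and $\Delta$ is degenerate. This is again a contradiction.
\end{proof}

\subsection{The two kinds of facet}
We take the facet on the base as the bottom of $Q$. The middle layer is then horizontal at height $h$. The top is horizontal at height $2h$, and so $h<1/2$.

\begin{proposition}\label{prop:shapes}
If a cuboctahedron $Q$ is inscribed in $K_0$, then $P=0$, and the bottom vertices lie in the relative interior of the base. Moreover, with suitable labels, one of the following holds.
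\begin{enumerate}
\item The bottom is a triangle and, possibly after interchanging $x$ and $y$, we have $a=(m,\theta m,0)$ and $b=(0,m,0)$ for some $\theta\in[0,1]$.
\item The bottom is a parallelogram, $h\le1/3$, and for some $\sigma=\pm1$ we have
$$u=(1-2h,\sigma h,0),\qquad v=(-\sigma h,1-2h,0),\qquad w=(0,0,h).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The middle roots are lateral and horizontal, so they are zeros of $\gamma$ on $\bdry E$. They span the plane. By Lemma~\ref{lem:polygon}, either $P=0$, or they all lie in one of the sets $\{|x|=m\}$ and $\{|y|=m\}$.

Suppose the bottom is a triangle. The numbers $a_x$, $b_x$, $a_x-b_x$ cannot all be $\pm m$, and likewise for $y$. Hence $P=0$ and $E=[-m,m]^2$. Two of the three pairs of middle roots meet the same pair of opposite sides of $E$, say $x=\pm m$. So two middle roots lie on the side $x=m$. Their difference is a middle root, and so equals $\pm(0,m,0)$. This gives (1).

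Suppose the bottom is a parallelogram. The top lies in a square of side $2(1-2h)$, so $N(u),N(v)\le1-2h<m$. Therefore $u+v$ and $u-v$ cannot both lie in $\{|x|=m\}$, nor both in $\{|y|=m\}$. Hence $P=0$, and one of these roots lies in each set. It follows that
\begin{equation}\label{eq:sum}
|u_x|+|v_x|=|u_y|+|v_y|=1-h,
\end{equation}
that each of these four terms lies in $[h,1-2h]$, and that $u_xv_x$ and $u_yv_y$ have opposite signs. In particular $h\le1/3$.

Let $W=(w_x,w_y)$. The points $W\pm u$ and $W\pm v$ lie on the boundary of the square $\{N\le 1-2h\}$. Apply Lemma~\ref{lem:polygon} with $W$ and $1-2h$ in place of $P$ and $m$. If $W\ne0$, then, say, $|u_x|=|v_x|=1-2h$. Now \eqref{eq:sum} forces $|u_y|=|v_y|=1-2h$ as well, and the top fits in the square only if $W=0$. Thus $W=0$ and $N(u)=N(v)=1-2h$. Together with \eqref{eq:sum}, this gives (2).

In both cases the bottom is the reflection of the top in $(0,0,h)$, so its vertices satisfy $N=1-2h<1$.
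\end{proof}

\section{Cuboctahedra inscribed in the perturbed bodies}\label{sect:perturbed}

We return to the sequence of cuboctahedra $Q$ inscribed in $K_\eta$, with $\eta\to0$. We write their vertices as in \eqref{eq:uvw}, and assume that $p,u,v,w$ converge.

\subsection{Collapsing sequences}
We begin Step 2 by locating a degenerate limit. The reason that only a parallelogram can occur is the one behind the exceptional class in~\cite{M95}; compare also~\cite[Sections 5 and 6]{Kup}.

\begin{lemma}\label{lem:collapse}
If $\det(u,v,w)\to0$, then after relabeling we have $p\to0$, $u\to(1,0,0)$, $v\to(0,1,0)$ and $w\to0$.
\end{lemma}

\begin{proof}
Let $\widetilde K=\{\xi\in\R^3 : p+\xi_1u+\xi_2v+\xi_3w\in K_\eta\}$. The volume of $\widetilde K$ tends to infinity, so it contains points that tend to infinity in some limiting direction $\delta$. After relabeling, $\delta_3\ge\delta_1\ge\delta_2\ge0$ and $\delta_3>0$.

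Choose a linear function that is at most $1$ on $\widetilde K$ and equals $1$ at the boundary point $(1,0,1)$. Since it is at most $1$ at the other eleven vertices, it has the form
$$(1-\alpha)\xi_1+\beta\xi_2+\alpha\xi_3,\qquad |\beta|\le\min(\alpha,1-\alpha).$$
Its limit is non-positive at $\delta$. As $|\beta|\delta_2\le(1-\alpha)\delta_1$, this forces $\alpha\to0$, and then $\delta_1=\delta_2=0$. The same argument now shows that the coefficient of $\xi_3$ tends to zero at each of the vertices $(\pm1,0,1)$ and $(0,\pm1,1)$.

At $(1,0,-1)$ there is a supporting function $(1-\alpha')\xi_1+\beta'\xi_2-\alpha'\xi_3$ with $|\beta'|\le\alpha'$. A convex combination of our two functions has the form $(1-\alpha'')\xi_1+\beta''\xi_2$, where $|\beta''|\le\alpha''\le2\alpha$. Treating the other three pairs of vertices in the same way, we find that $|\xi_1|,|\xi_2|\le1+o(1)$ on $\widetilde K$.

Let $\Pi\subset K_0$ be the limit of the parallelogram with vertices $p\pm u\pm v$, and let $\hat w=\lim w/|w|$. We have shown that $K_0\subset\Pi+\R\hat w$. So $K_0$ and $\Pi$ have the same projection along $\hat w$, and it is a non-degenerate parallelogram. The projection along an edge of the base is a triangle, so at most one edge of $K_0$ is parallel to $\hat w$. Each vertex of $\Pi$ lies on a face of $K_0$ that projects to a point. Hence three consecutive vertices $V_1,V_2,V_3$ of $\Pi$ are vertices of $K_0$. The fourth vertex $V_1-V_2+V_3$ lies in $K_0$ only if $\Pi$ is the base.

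This gives the limits of $p,u,v$ after relabeling. The limit of $w$ is horizontal because the determinant tends to zero. It is then zero, because $p+w\pm u$ and $p+w\pm v$ lie in $K_\eta$.
\end{proof}

\begin{proposition}\label{prop:structure}
After passing to a subsequence, and possibly reflecting in the plane $x=y$, the following holds. There is a facet of $Q$, which we take as the bottom, whose vertices lie on the floor. All other vertices lie on the roof. We have $h>0$, $h\to h_0\in[0,1/2)$ and $N(p)\to0$. With $m=1-h_0$, one of two cases occurs.
\begin{enumerate}
\item[(T)] The bottom is a triangle, $a\to(m,\theta m,0)$ and $b\to(0,m,0)$, where $\theta\in[0,1]$.
\item[(P)] The bottom is a parallelogram, $h_0\le1/3$, and for some $\sigma=\pm1$,
$$u\to(1-2h_0,\sigma h_0,0),\qquad v\to(-\sigma h_0,1-2h_0,0),$$
$$u_y/h\to\sigma,\qquad v_x/h\to-\sigma,\qquad w_x/h\to0,\qquad w_y/h\to0.$$
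\end{enumerate}
In both cases there are middle roots $q$ and $q'$ with
\begin{equation}\label{eq:opposite}
F_1(p+q)=F_3(p-q)=0,\qquad F_2(p+q')=F_4(p-q')=0.
\end{equation}
\end{proposition}

\begin{proof}
If a sequence of roof points converges to a point that lies on only the $k$th lateral facet of $K_0$, then $F_k$ eventually vanishes at these points. So in case (T), equation \eqref{eq:opposite} holds with $q'=b$, and with $q=a$ if $\theta<1$ and $q=a-b$ if $\theta=1$. In case (P) with $h_0>0$, it holds with $q$ and $q'$ among the roots $\pm u\pm v$. If the limit of $Q$ is non-degenerate, then it is inscribed in $K_0$, and everything else follows from Proposition~\ref{prop:shapes}.

We may therefore assume the conclusion of Lemma~\ref{lem:collapse}. Change the sign of $w$ so that $t=w_z\ge0$. Put
$$(M_1,M_2,M_3,M_4)=(p+u,\ p+v,\ p-u,\ p-v),\qquad(\omega_1,\omega_2,\omega_3,\omega_4)=(w_x,w_y,-w_x,-w_y).$$
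The vertices $M_k\pm w$ converge to the midpoint of the $k$th edge of the base. Near that point the roof is given by $F_k=0$, and $G=z+\eta^2d_k$. By \eqref{eq:approx},
\begin{align*}
F_k(M_k-w)-F_k(M_k+w)&=2(t+\omega_k)+o(|w|),\\
G(M_k+w)-G(M_k-w)&=2(t-\eta^2\omega_k).
\end{align*}
If $M_k+w$ is on the roof, then $\omega_k\ge-t-o(|w|)$. If it is on the floor, then $\eta^2\omega_k\ge t\ge0$, and the same bound holds. Using this for all four $k$, we obtain $t>0$ and $|\omega_k|\le t+o(t)$. This excludes $\eta^2\omega_k\ge t$, so every $M_k+w$ is on the roof. We also see that
\begin{equation}\label{eq:both}
\text{if $M_k-w$ is on the roof, then }\omega_k=-t+o(t).
\end{equation}
This cannot happen for two opposite edges. The rest of the proof uses only \eqref{eq:approx} and the formula for $G$, which are unchanged by the reflections $x\mapsto-x$ and $y\mapsto-y$. So we may assume that $M_3-w$ and $M_4-w$ are on the floor.

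For $k=3,4$, the roof point $M_k+w$ has height at most $2t$. Hence $d_k(M_k\pm w)=O(t)$, and $G(M_k-w)=0$ gives $z(M_k)=t+o(t)$. The vertex $p-u-v$ therefore has height $2t-h+o(t)$. At this vertex $G\geq0$ and $d_3\le2d_3(M_3)=O(t)$, so $h\le2t+o(t)$. Next, the roof point $M_1+w$ has height $2h+o(t)$, so $h=O(t)$ and $d_1(M_1\pm w)=O(t)$. Then $G(M_1-w)\ge0$ gives $h\ge t-o(t)$. We may thus assume that
$$h/t\to1+s,\qquad u_z/t\to s,\qquad v_z/t\to s,\qquad\text{where }0\le s\le1.$$

Let $\bar\omega_k=\lim\omega_k/t$. Since $M_k+w$ is on the roof, $L_k(M_k)/t\to1+\bar\omega_k$. The values of $L_k$ at the two vertices $p\pm u\pm v$ with midpoint $M_k$ are non-negative, so they are $O(t)$. We may therefore define
$$X=-\lim\,(v_x+v_z)/t,\qquad Y=-\lim\,(u_y+u_z)/t.$$
Using $L_1+L_3=L_2+L_4=2-2z$, we obtain the following limits of values divided by $t$. In each row we use the two functions $L_k$ that vanish at the nearby corner of the base.
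$$
\begin{array}{c|c|l|l}
\text{vertex} & z & L_1\text{ or }L_3 & L_2\text{ or }L_4\\ \hline
p+u+v & 1+3s & 1+\bar\omega_1+X & 1+\bar\omega_2+Y\\
p+u-v & 1+s & 1+\bar\omega_1-X & 1-\bar\omega_2-Y-2s\\
p-u+v & 1+s & 1-\bar\omega_1-X-2s & 1+\bar\omega_2-Y\\
p-u-v & 1-s & 1-\bar\omega_1+X+2s & 1-\bar\omega_2+Y+2s
\end{array}
$$
All entries are non-negative. A vertex on the floor has a zero in the column for $z$, and a vertex on the roof has a zero in one of the last two columns.

Suppose $s>0$. Then $M_1-w$ and $M_2-w$ have positive height, so they are on the roof, and $\bar\omega_1=\bar\omega_2=-1$ by \eqref{eq:both}. Non-negativity gives $X=Y=0$. The last row now shows that $p-u-v$ is on the floor, and the other three vertices in the table are on the roof. Thus the triangle with vertices $p-u-v$, $p-u-w$, $p-v-w$ is on the floor, and the other nine vertices are on the roof. The middle roots are $\pm(u-w)$, $\pm(v-w)$, $\pm(u-v)$. After undoing any reflections, this is case (T) with $h_0=0$ and $\theta\in\{0,1\}$.

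Suppose $s=0$. Then all four vertices in the table are on the roof. In the column for $L_1$ or $L_3$, the entries in rows $1,3$ add up to $2$, and so do those in rows $2,4$. In the last column the same is true of rows $1,2$ and of rows $3,4$. Every row contains a zero. Hence one of these columns has its zeros exactly in rows $1,4$, and the other exactly in rows $2,3$. This gives \eqref{eq:opposite}. It also gives $\bar\omega_1=\bar\omega_2=0$ and $X=-Y=\sigma$ for some $\sigma=\pm1$. By \eqref{eq:both}, all four vertices $M_k-w$ are on the floor. This is case (P) with $h_0=0$, and undoing a reflection only changes $\sigma$.
\end{proof}

\subsection{Level and centered position}
We next move to Step 3. For a middle root $q$, we compare the two opposite vertices $p\pm q$ by means of
$$S(q)=F_1(p+q)-F_3(p-q),\qquad S'(q)=F_2(p+q)-F_4(p-q).$$

\begin{proposition}\label{prop:estimates}
Let $\rho=N(p)$, and let $\tau$ be the largest value of $|q_z|$ for a middle root $q$. Then
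$$\rho=O(\eta^2h^2),\qquad\tau=O(\eta^3h^2),$$
and each top vertex has height $2h+o(h)$. Moreover, for middle roots $q$ and $r$, and for small $\eta$,
\begin{equation}\label{eq:monotone}
\lim q_y>\lim r_y\ \Longrightarrow\ S(q)<S(r),\qquad\quad \lim q_x>\lim r_x\ \Longrightarrow\ S'(q)<S'(r).
\end{equation}
\end{proposition}

\begin{proof}
The middle vertices have non-negative height, so $\tau\le h$. From Definition~\ref{def:body},
\begin{align}
S(q)&=-2p_x-2q_z-\frac{\eta(h+q_z)^2}{4+q_y+p_y}+\frac{(\eta+\eta^2)(h-q_z)^2}{4+q_y-p_y}\notag\\
&=-2p_x+\frac{\eta^2h^2}{4+q_y}+O(\tau+\eta\rho).\label{eq:S}
\end{align}
The same formula holds for $S'$ with $x$ and $y$ interchanged. By \eqref{eq:opposite}, each of $S$ and $S'$ vanishes at some middle root. Hence
\begin{equation}\label{eq:rho}
\rho=O(\tau+\eta^2h^2),
\end{equation}
and in particular $\rho=O(h)$.

Let $T$ be a top vertex. Then $B=2p-T$ is on the floor, and $|N(B)-N(T)|\le2\rho$. Using \eqref{eq:roof} at $T$, we get
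$$z(T)=2h+\eta^2\bigl(1-N(B)\bigr)=2h+\eta^2z(T)+O\bigl(\eta^3z(T)^2+\eta^2\rho\bigr).$$
So $z(T)=2h+o(h)$, and $(1-\eta^2)z(T)=2h+O(\eta^3h^2+\eta^2\rho)$. Each middle root is a difference of top vertices, and therefore $\tau=O(\eta^3h^2+\eta^2\rho)$. Combining this with \eqref{eq:rho} gives the bounds on $\rho$ and $\tau$. The error in \eqref{eq:S} is now $O(\eta^3h^2)$, and \eqref{eq:monotone} follows.
\end{proof}

\subsection{Ruling out both kinds of facet}
We now carry out Step 4.

\begin{proposition}\label{prop:triangle}
Case {\rm(T)} of Proposition~\ref{prop:structure} does not occur.
\end{proposition}

\begin{proof}
If $0<\theta<1$, then the limits of $p+a$ and $p+a-b$ lie on the first lateral facet only, and those of the opposite vertices lie on the third only. So $S(a)=S(a-b)=0$, contrary to \eqref{eq:monotone}.

If $\theta=1$, then $S(a-b)=0$ and $S'(b)=0$. By \eqref{eq:monotone}, both $S(a)$ and $S'(a)$ are negative. Hence $F_3$ and $F_4$ are positive at $p-a$. This vertex converges to $(-m,-m,h_0)$, so $F_1$ and $F_2$ are positive there too. It is therefore not on the roof, a contradiction.

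It remains to consider $\theta=0$. Here $F_1(p+a)=F_3(p-a)=0$ and $F_2(p+b)=F_4(p-b)=0$. By \eqref{eq:monotone} we have $S'(b-a)>0$, so $F_2(p+b-a)>0$. The vertex $p+b-a$ is on the roof and converges to $(-m,m,h_0)$, so $F_3(p+b-a)=0$. Subtracting $F_3(p-a)=0$ and using Proposition~\ref{prop:estimates}, we find
\begin{equation}\label{eq:slope}
b_x=\eta h^2\Bigl(\frac1{4-m}-\frac14+o(1)\Bigr)\le\eta h^2\Bigl(\frac m{12}+o(1)\Bigr).
\end{equation}
By the symmetry in $x$ and $y$, the same bound holds for $a_y$.

Suppose the top vertices are $T$, $T-a$, $T-b$. Their heights are $2h+o(h)$, and their $y$-coordinates lie in $[-1,1]$. Therefore
\begin{align*}
F_1(T)-F_1(T-b)&=-b_x-b_z+4\eta h^2\Bigl(\frac1{4+T_y-b_y}-\frac1{4+T_y}+o(1)\Bigr)\\
&\ge\eta h^2\Bigl(\frac{4m}{25}-\frac m{12}+o(1)\Bigr)>0.
\end{align*}
Hence $F_1(T)>0$. In the same way, comparing $T$ with $T-a$ gives $F_2(T)>0$. Also $F_3(T)-F_3(T-a)$ and $F_4(T)-F_4(T-b)$ both tend to $m$, so $F_3(T)$ and $F_4(T)$ are positive. Thus $T$ is not on the roof, a contradiction.

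If the top vertices are $T$, $T+a$, $T+b$, the same lower bound holds for $F_3(T)-F_3(T+b)$ and $F_4(T)-F_4(T+a)$, while $F_1(T)-F_1(T+a)$ and $F_2(T)-F_2(T+b)$ tend to $m$. Again $T$ is not on the roof.
\end{proof}

\begin{proposition}\label{prop:square}
Case {\rm(P)} of Proposition~\ref{prop:structure} does not occur.
\end{proposition}

\begin{proof}
Let $T_1,T_2,T_3,T_4$ be the top vertices $p+w+u$, $p+w+v$, $p+w-u$, $p+w-v$. For a function $f$, put
$$\Sigma f=f(T_1)-f(T_2)+f(T_3)-f(T_4).$$
This vanishes when $f$ is affine. We estimate $\Sigma N$ in two ways.

We first use the floor. Let $N'(T)=N(2p-T)$. At each bottom vertex we have $N=1+z/\eta^2$, which is an affine function, so $\Sigma N'=0$. Since $|N-N'|\le2\rho$, this gives $\Sigma N=O(\eta^2h^2)$. If $h_0=0$ we can say more. The points $T_k$ then converge to the midpoints of the edges of the base, so $\Sigma N$ and $\Sigma N'$ both equal $2u_x-2v_y$, and hence $\Sigma N=0$. In either case
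\begin{equation}\label{eq:floor}
\Sigma N=o(\eta h^3).
\end{equation}

We next use the roof. Let $D=1-N-z$, so that $\Sigma D=-\Sigma N$.

Suppose $h_0>0$. If $h_0<1/3$, the limit of $T_k$ lies on the $k$th lateral facet only, and $D(T_k)=(L_k-F_k)(T_k)$. From Definition~\ref{def:body} we read off
$$\frac{D(T_k)}{\eta}\to\frac{4h_0^2}{4+\sigma h_0}\quad(k=1,3),\qquad\quad\frac{D(T_k)}{\eta}\to\frac{4h_0^2}{4-\sigma h_0}\quad(k=2,4).$$
If $h_0=1/3$, the limit of $T_k$ lies on two lateral facets, and $D(T_k)$ is between the values of $L_j-F_j$ for these two indices $j$. After division by $\eta$, both values have the limit just displayed. So in either case $\Sigma D/\eta$ has a nonzero limit, contrary to \eqref{eq:floor}.

Suppose $h_0=0$. Again $D(T_k)=(L_k-F_k)(T_k)$. By Proposition~\ref{prop:estimates}, the four numbers $z(T_k)^2$ equal $4h^2+o(h^2)$ and differ from one another by $O(\eta^3h^3)$. By Propositions~\ref{prop:structure} and~\ref{prop:estimates}, each of $y(T_1)$, $-x(T_2)$, $-y(T_3)$, $x(T_4)$ equals $\sigma h+o(h)$. Hence
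$$D(T_1)-D(T_2)=\eta\,z(T_1)^2\Bigl(\frac1{4+y(T_1)}-\frac1{4+x(T_2)}\Bigr)+O(\eta^4h^3)=-\tfrac12\sigma\eta h^3\bigl(1+o(1)\bigr).$$
The same computation, with $\eta+\eta^2$ in place of $\eta$, gives the same asymptotic value for $D(T_3)-D(T_4)$. So $\Sigma N=\sigma\eta h^3(1+o(1))$, again contrary to \eqref{eq:floor}.
\end{proof}

Our main theorem now follows.

\begin{theorem}\label{thm:main}
There is an $\eta_0>0$ such that, for $0<\eta<\eta_0$, no affine-regular cuboctahedron is inscribed in the convex body $K_\eta$ of Definition~\ref{def:body}.
\end{theorem}

\begin{proof}
Otherwise there is a sequence $\eta\to0$ for which $K_\eta$ has an inscribed cuboctahedron. By Proposition~\ref{prop:structure}, a subsequence is in case (T) or case (P). Propositions~\ref{prop:triangle} and~\ref{prop:square} exclude both.
\end{proof}

The body $K_\eta$ contains the square $[-1,1]^2\times\{0\}$ and lies in the vertical cylinder over it, as Makeev's theorem requires. So the exceptional class in~\cite{M95} cannot be removed from that theorem. The example also shows that there is no uniform bound in the smooth case, where inscribed cuboctahedra do exist.

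\begin{corollary}\label{cor:volume}
For every $\epsilon>0$ there is a smooth strictly convex body $K\subset\R^3$ such that every affine-regular cuboctahedron $Q$ inscribed in $K$ satisfies $\Vol(Q)<\epsilon\Vol(K)$.
\end{corollary}

\begin{proof}
Fix $\eta$ as in Theorem~\ref{thm:main}, and take smooth strictly convex bodies converging to $K_\eta$. If each of them had an inscribed cuboctahedron with at least $\epsilon$ times its volume, then a subsequence of these cuboctahedra would converge to a non-degenerate one. This limit would be inscribed in $K_\eta$.
\end{proof}

We close with two limitations of the construction. The proof is by compactness and gives no numerical value for $\eta_0$. It also uses the curvature of the roof arbitrarily close to the base, so it does not decide whether a convex polytope can be an exception.

\appendix

\section{Results from Plane Convexity}\label{append:plane}

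The first lemma describes the polygon used in Section~\ref{sect:pyramid}.

\begin{lemma}\label{lem:polygon}
Let $P\in\R^2$ and $m>N(P)$. Put $E=\{q : N(P+q)+N(P-q)\le2m\}$, and define $\gamma(q)=\frac12(N(P-q)-N(P+q))$ for $q\in\bdry E$. Then $E$ is a convex polygon symmetric about the origin, and $\gamma$ is affine on each of its sides. If $P=0$, then $E=[-m,m]^2$ and $\gamma=0$. If $P\ne0$, then
\begin{enumerate}
\item $E$ is not a parallelogram;
\item the set where $\gamma>0$ is an arc of $\bdry E$;
\item the set where $\gamma=0$ is either a pair of antipodal points, or is contained in one of the sets $\{|x|=m\}$ and $\{|y|=m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, we may assume $P=(p_1,p_2)$ with $p_1\ge p_2\ge0$. Expanding the two maxima shows that $E$ is given by
$$|x|\le m,\qquad|y|\le m,\qquad|x+y|\le2m-p_1+p_2,\qquad|x-y|\le2m-p_1-p_2.$$
On a side of $E$, the convex functions $N(P+q)$ and $N(P-q)$ have constant sum, so both are affine there. The case $P=0$ is clear.

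Let $p_1>0$. Each of the four lines $x=\pm m$, $y=\pm m$ carries a side of length $2(m-p_1)>0$, and the corners $\pm(m,-m)$ are cut off. This proves (1). On the side $x=m$ we have $N(P+q)\ge m+p_1$ and $N(P-q)\ge m-p_1$, so both are equalities and $\gamma=-p_1$. Similarly, $\gamma$ takes the values $-p_2$, $p_1$, $p_2$ on the sides $y=m$, $x=-m$, $y=-m$. Between two consecutive sides in this list there is at most one other side, on which $\gamma$ is affine. This proves (2) and (3), with the second alternative in (3) occurring when $p_2=0$.
\end{proof}

The second lemma is a standard kind of statement about equilateral triangles in a normed plane (see~\cite{MSW} for this subject). We include the short proof.

\begin{lemma}\label{lem:triangles}
Let $E$ be a plane convex body symmetric about the origin, and suppose that $e$, $q$ and $q-e$ lie on $\bdry E$. Then $e$ and $q$ are linearly independent. Let $\lambda$ be the linear function with $\lambda(e)=0$ and $\lambda(q)=1$.
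\begin{enumerate}
\item If $q'$ and $q'-e$ lie in $E$, then $|\lambda(q')|\le1$.
\item If $\lambda=2$ at some point of $E$, then $E$ is a parallelogram.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q=\pm e$, then $q-e$ is $0$ or $-2e$, which is not on $\bdry E$. So $e$ and $q$ are independent. Let $\ell(s)$ be the length of the chord $E\cap\{\lambda=s\}$, measured in units of $e$. This function is even and concave on $\lambda(E)$, and $\ell(0)=2$. If $\lambda$ exceeds $1$ somewhere on $E$, then the line $\lambda=1$ meets the interior of $E$. Its only boundary points are then $q$ and $q-e$, so $\ell(1)=1$, and concavity gives $\ell(s)\le2-s$ for $s\ge1$.

In (1) we have $\ell(|\lambda(q')|)\ge1$, so $|\lambda(q')|>1$ is impossible. In (2) we get $\lambda\le2$ on $E$ and $\ell(2)=0$, so $\ell(s)=2-s$ on $[0,2]$. Hence $E\cap\{\lambda\ge0\}$ is the triangle spanned by $\pm e$ and the given point, and $E$ is a parallelogram.
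\end{proof}

\end{document}
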